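# A short proof of the Herrero–Jeronimo–Sabia multiplicity formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrero, Jeronimo and Sabia expressed the multiplicity of an isolated affine zero of a generic sparse polynomial system as a difference of mixed volumes and as a mixed integral. We give a short proof of their theorem in full. One homotopy reduces the problem to a zero at the origin, the theorems of Bézout and Bernstein compute the multiplicity there, and one identity between convex sets gives both formulas. The proof also slightly enlarges the range of the auxiliary exponent in the formulas.

## 1. The theorem

Let $S=(S_1,\dots,S_k)$ be a family of nonempty finite subsets of $\mathbb Z_{\ge0}^k$. We write $\mathbb C^S$ for the vector space of systems $(h_1,\dots,h_k)$ in which the exponents of $h_j$ lie in $S_j$. *Generic* means belonging to a suitable nonempty Zariski open set. The multiplicity $\operatorname{mult}_\zeta h$ of an isolated zero $\zeta$ is the dimension of the local ring at $\zeta$ modulo $(h_1,\dots,h_k)$. A zero is *simple* if its multiplicity is $1$.

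The mixed volume of polytopes $P_1,\dots,P_k\subset\mathbb R^k$ is
$$
MV(P)=\sum_{\emptyset\ne T\subset\{1,\dots,k\}}(-1)^{k-|T|}\operatorname{vol}\Big(\sum_{j\in T}P_j\Big).
$$
The mixed volume of finite sets is that of their convex hulls. We put $S_j^0=S_j\cup\{0\}$ for a finite set and $P_j^0=\operatorname{conv}(P_j\cup\{0\})$ for a convex set. For families, the superscript applies to each member.

**The supports.** Fix nonempty finite sets $A_1,\dots,A_n\subset\mathbb Z_{\ge0}^n$. For $I\subset\{1,\dots,n\}$ let
$$
O_I=\{x\in\mathbb C^n: x_i=0\iff i\in I\},\qquad
J_I=\{j:\text{some }a\in A_j\text{ has }a_i=0\text{ for all }i\in I\}.
$$
Fix a nonempty $I$ such that

* **(A1)** $|I|+|J_I|=n$;
* **(A2)** $|I'|+|J_{I'}|\ge n$ for every $I'\subset I$.

Renumber the variables and the equations so that $I=\{1,\dots,m\}$ and $J_I=\{m+1,\dots,n\}$. For $j\le m$, let $B_j\subset\mathbb Z^m_{\ge0}$ be the projection of $A_j$ to the first $m$ coordinates. Then $0\notin B_j$, because $j\notin J_I$. Put
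$$
\delta=MV(B^0)-MV(B).
$$

**The mixed integral.** Let $C=\mathbb R^m_{\ge0}$, and let $\pi:\mathbb R^m\to\mathbb R^{m-1}$ forget the last coordinate. Suppose that the polytopes $Q_1,\dots,Q_m\subset C\setminus\{0\}$ each meet every coordinate axis. Define
$$
\lambda_{ij}=\min\{t:te_i\in Q_j\},\qquad
D_j=\operatorname{conv}\{\pi(\lambda_{ij}e_i):1\le i\le m\},
$$
$$
\rho_j(u)=\min\{t:(u,t)\in Q_j\}\qquad(u\in D_j).
$$
Thus $\rho_j$ is the lower envelope of $Q_j$ restricted to the simplex $D_j$. It is called $\overline\rho_j$ in [HJS]. For nonempty $T\subset\{1,\dots,m\}$ and $u\in D_T=\sum_{j\in T}D_j$, put
$$
\rho_T(u)=\min\Big\{\sum_{j\in T}\rho_j(u_j):u_j\in D_j,\ \sum_{j\in T}u_j=u\Big\}.
$$
The mixed integral is
$$
MI'(\rho_1,\dots,\rho_m)=\sum_{T\ne\emptyset}(-1)^{m-|T|}\int_{D_T}\rho_T .
$$
When $m=1$, integration over the point $\mathbb R^0$ means evaluation.

**Theorem.** *There is an integer $\mu$, with $1\le\mu\le\delta$, for which the following hold.*

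**(a)** *For generic $g\in\mathbb C^B$, the origin is an isolated zero of multiplicity $\mu$.*

**(b)** *For every integer $M\ge\mu$, the polytopes $Q_j=\operatorname{conv}(B_j\cup\{Me_1,\dots,Me_m\})$ satisfy*
$$
\mu=MV(Q^0)-MV(Q)=MI'(\rho_1,\dots,\rho_m).
$$

**(c)** *For generic $f\in\mathbb C^A$, every zero of $f$ in $O_I$ is isolated and has multiplicity $\mu$.*

Parts (b) and (c) with $M=\delta+1$ give the main theorem of Herrero, Jeronimo and Sabia [HJS, Theorem 20]. Parts (a) and (c) give their reduction theorem [HJS, Theorem 16]. Their further hypothesis (A3) only ensures that zeros in $O_I$ exist, and we do not need it.

## 2. Previous work and what is new

The only previous proof of the whole statement that I know is the original one. It uses the stable mixed volumes of Huber and Sturmfels [HS], the description of affine solution sets in [HJS13], and the multiplicity matrices of Dayton and Zeng [DZ].

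Parts of the statement are also known by other methods.

* If every support meets every axis, the generic multiplicity at the origin is a mixed covolume. This is the local Bernstein–Kushnirenko theorem. Kaveh and Khovanskii [KK] derive it from mixed multiplicities of ideals. It is also a case of Esterov's relative formula on toric varieties [E, Theorem 1.15].
* Mondal [M1, Chapters IX and X] treats arbitrary supports by studying branches of curves. He obtains a different formula at the origin. His count of affine zeros contains the generic multiplicities of the projected supports as factors; see also [M2, Theorem 2.4.5]. He also gives exact nondegeneracy conditions and allows any characteristic, which we do not attempt.

**What is new here is the proof.** It uses none of the results just listed. Its three parts compare with the original as follows.

| Task | In [HJS] | Here |
|---|---|---|
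| Mixed integral | Lemmas 6–9 and Theorem 10, with an induction on Minkowski sums and a case analysis of facets | One set identity (§4) |
| Multiplicity at the origin | Stable mixed volumes and multiplicity matrices | Truncation, then Bézout's number minus Bernstein's (§5) |
| Reduction to the origin | Two separate inequalities, using a generic coordinate change, deletion of monomials and row reduction | One explicit homotopy (§6) |

As a small by-product, the range $M>\mu$ in [HJS, Proposition 12] becomes $M\ge\mu$, which is best possible in general.

Several ingredients are borrowed. Adding constant terms to bound the number of affine zeros is an idea used in [LW] and [HS]. Adding high powers of the variables is classical and is used in [HJS]. Viewing a covolume as a difference of volumes is standard; see [E] and [KT]. The observation that a zero of constant multiplicity cannot split is familiar from singularity theory. A criterion of the same shape as Lemma 3, for multiplicities of toric varieties along orbits, appears in [E, Lemma 1.28], as restated in [S, §2.6].

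## 3. Classical tools

Besides Nakayama's lemma and basic dimension theory, we use four standard facts.

**Rouché's theorem** ([AGV, §5], [GH, §5.2]). Let $K\subset\mathbb C^k$ be a closed ball or a product of closed balls. Let $H_t:\mathbb C^k\to\mathbb C^k$ be polynomial maps of bounded degree whose coefficients depend continuously on $t$. If $H_{t_0}$ has no zero on $\partial K$, then for $t$ near $t_0$ the number of zeros of $H_t$ in $K$, counted with multiplicity, is finite and independent of $t$.

**Bézout's theorem.** If $k$ forms of degree $M$ have finitely many common zeros in $\mathbb P^k$, then they have $M^k$ zeros counted with multiplicity.

**Bernstein's theorem** [B]. A generic system in $\mathbb C^S$ has exactly $MV(S)$ zeros in the torus $(\mathbb C^*)^k$, and they are simple.

**The dimension count.** Let $X$ be a locally closed subset of affine space, or of projective space. Let $L_1,\dots,L_k$ be finite-dimensional spaces of polynomials, or respectively of forms of a fixed degree. Suppose that at each point of $X$, each $L_j$ has a member that does not vanish. Then a generic $h\in L=L_1\times\dots\times L_k$ has finitely many zeros in $X$ if $\dim X\le k$, and none if $\dim X<k$.

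Indeed, $\{(h,x):h(x)=0\}$ is a vector bundle over $X$ of rank $\dim L-k$. Its dimension is therefore $\dim L+\dim X-k$, and the claim follows by projecting it to $L$.

## 4. One identity for convex sets

Call a convex set $P\subset C$ *convenient* if it contains a nonzero point of every coordinate axis. It need not be bounded. Sums of convenient sets are convenient. A convenient set contains a simplex with one vertex on each axis, so
$$
\text{for every nonzero }v\in C\text{ there is }s>0\text{ with }sv\in P. \tag{1}
$$

**Lemma 1.** *If $P_1,\dots,P_k$ are convenient, then*
$$
\Big(\sum_jP_j^0\Big)\setminus\Big(\sum_jP_j\Big)=C\setminus\sum_j(P_j+C).
$$

*Proof.* First take a single set $P$. By (1), $C=[0,\infty)\cdot P$. By convexity, $P+sP=(1+s)P$ for $s\ge0$. Therefore
$$
P^0=[0,1]\cdot P,\qquad P+C=[1,\infty)\cdot P .
$$
The union of these two sets is $C$. Their intersection is $P$, since a point of both lies between two points of $P$ on a ray from the origin. Hence $P^0\setminus P=C\setminus(P+C)$.

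The general case follows by taking $P=\sum P_j$, once we know that $P_1^0+P_2^0=(P_1+P_2)^0$ for any two convenient sets. The left side is the convex hull of
$$
\{0\}\cup P_1\cup P_2\cup(P_1+P_2),
$$
so it suffices to show that $P_1$ and $P_2$ lie in $(P_1+P_2)^0$. Given a nonzero $v\in P_1$, choose $s>0$ with $sv\in P_2$. Then $(1+s)v\in P_1+P_2$, so $v\in(P_1+P_2)^0$. The same argument applies to $P_2$. ∎

The *mixed covolume* of convenient polytopes $Q_1,\dots,Q_m$ is
$$
CV(Q)=\sum_{T\ne\emptyset}(-1)^{m-|T|}\operatorname{vol}\Big(C\setminus\sum_{j\in T}(Q_j+C)\Big).
$$
By definition, it depends only on the sets $Q_j+C$.

**Corollary 2.** *For convenient polytopes $Q_1,\dots,Q_m\subset C\setminus\{0\}$,*
$$
MV(Q^0)-MV(Q)=CV(Q)=MI'(\rho_1,\dots,\rho_m).
$$

*Proof.* For the first equality, apply Lemma 1 to each family $(Q_j)_{j\in T}$, take volumes, and form the alternating sum.

For the second, we apply Lemma 1 to the epigraphs
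$$
E_j=\{(u,t):u\in D_j,\ t\ge\rho_j(u)\}\subset D_j\times\mathbb R_{\ge0}.
$$
The set $E_j$ is convex and contains the vertical half-lines $\lambda_{ij}e_i+\mathbb R_{\ge0}e_m$ for $1\le i\le m$. So $E_j$ is convenient, and $E_j^0$ contains $\{v\}\times\mathbb R_{\ge0}$ for each vertex $v$ of $D_j$. Hence $E_j^0=D_j\times\mathbb R_{\ge0}$.

We claim that $E_j+C=Q_j+C$. Each point of $E_j$ lies on or above a point of $Q_j$, which gives one inclusion. Conversely, let $q\in Q_j$. If $\pi(q)\in D_j$, then $q\in E_j$. Otherwise $\sigma=\sum_{i<m}q_i/\lambda_{ij}>1$. The point $q'=(\pi(q)/\sigma,0)$ is then a convex combination of the points $\lambda_{ij}e_i$, so $q'\in E_j$. Since $q-q'\in C$, the claim follows.

Now $\sum_{j\in T}E_j$ is the epigraph of $\rho_T$, and $\sum_{j\in T}E_j^0=D_T\times\mathbb R_{\ge0}$. Lemma 1 therefore says that
$$
\{(u,t):u\in D_T,\ 0\le t<\rho_T(u)\}=C\setminus\sum_{j\in T}(Q_j+C).
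$$
Again take volumes and form the alternating sum. ∎

## 5. The origin: proof of (a) and (b)

**Step 1. For generic $g\in\mathbb C^B$, the origin is an isolated zero and $1\le\operatorname{mult}_0g\le\delta$.**

For $I'\subset I$, consider the subset of $\mathbb C^m$ on which exactly the coordinates in $I'$ vanish. It has dimension $m-|I'|$. The number of sets $B_j$ that supply a monomial vanishing nowhere on it is
$$
|J_{I'}|-|J_I|\ge(n-|I'|)-(n-m)=m-|I'|,
$$
by (A1) and (A2). By the dimension count, a generic $g$ has finitely many zeros on each of these subsets, and hence in $\mathbb C^m$. The origin is one of them, since $0\notin B_j$ for all $j$.

Each $B_j^0$ supplies the monomial $1$. By the dimension count, a generic system in $\mathbb C^{B^0}$ has no zeros on the coordinate hyperplanes. By Bernstein's theorem it therefore has exactly $MV(B^0)$ zeros in $\mathbb C^m$, all simple. Such systems occur arbitrarily close to $g$. Apply Rouché's theorem in small disjoint balls around the origin and around the $MV(B)$ torus zeros of $g$. This gives
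$$
\operatorname{mult}_0g+MV(B)\le MV(B^0).
$$

**Step 2. The multiplicity of a truncated system.**

Write $y_1,\dots,y_m$ for the variables and $|b|=b_1+\dots+b_m$. Fix an integer $M\ge1$, define $Q_j$ as in (b), and put
$$
S_j=\{b\in B_j:|b|\le M\}\cup\{Me_1,\dots,Me_m\}.
$$
Take a generic $h\in\mathbb C^S$ and homogenize each $h_j$ to degree $M$. Let $X$ be the complement in $\mathbb P^m$ of the torus and the origin. Then $\dim X<m$, and at each point of $X$ some $y_i^M$ is nonzero. By the dimension count, $h$ has no zero in $X$.

The projective zeros of $h$ are thus the origin and $MV(S)$ simple zeros in the torus. Bézout's theorem gives
$$
\operatorname{mult}_0h=M^m-MV(S).
$$

Every $S_j^0$ has convex hull $\operatorname{conv}(0,Me_1,\dots,Me_m)$, so $M^m=MV(S^0)$. Also $\operatorname{conv}(S_j)+C=Q_j+C$, because every $b\in C$ with $|b|>M$ lies in $\operatorname{conv}(Me_1,\dots,Me_m)+C$. By Corollary 2,
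$$
\operatorname{mult}_0h=MV(S^0)-MV(S)=CV(Q). \tag{2}
$$

**Step 3. For fixed $M$ and generic $g$, if $\operatorname{mult}_0g\le M$, then $\operatorname{mult}_0g=CV(Q)$.**

For $t=(t_{ij})\in\mathbb C^{m\times m}$ put
$$
h_j=(\text{terms of }g_j\text{ of degree}\le M)+\sum_{i=1}^m t_{ij}y_i^M .
$$
The map $(g,t)\mapsto h$ is a linear surjection onto $\mathbb C^S$, so (2) holds for generic $(g,t)$. Hence, for generic $g$, it holds for some arbitrarily small $t$.

In the local ring at the origin, let $\mathfrak m$ be the maximal ideal and let $\mathfrak a=(g_1,\dots,g_m)$. By Nakayama's lemma, the ideals $\mathfrak a+\mathfrak m^k$, $k\ge0$, decrease strictly until they reach $\mathfrak a$. Since $\mathfrak a$ has colength at most $M$, it follows that $\mathfrak m^M\subset\mathfrak a$.

Thus the added terms lie in $\mathfrak a$, and the discarded terms lie in $\mathfrak m\mathfrak a$. So $h_j\in\mathfrak a$, and as $t\to0$ the class of $h_j$ in the finite-dimensional space $\mathfrak a/\mathfrak m\mathfrak a$ tends to the class of $g_j$. For small $t$ the classes of the $h_j$ therefore span this space. By Nakayama's lemma, $(h_1,\dots,h_m)=\mathfrak a$. Hence $\operatorname{mult}_0g=\operatorname{mult}_0h=CV(Q)$.

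**Conclusion.** By Step 1, we may apply Step 3 with $M=\delta$. It shows that $\operatorname{mult}_0g$ has a constant value $\mu\in[1,\delta]$ on a nonempty Zariski open set $U\subset\mathbb C^B$. This is (a).

For any $M\ge\mu$, Step 3 now gives $\mu=CV(Q)$, and Corollary 2 gives (b). ∎

## 6. The other zeros: proof of (c)

If $m=n$, then (c) is (a). Otherwise put $r=n-m$ and write $x=(y,z)\in\mathbb C^m\times\mathbb C^r$. For $f\in\mathbb C^A$ and $w\in\mathbb C^r$ define
$$
g^w(y)=\big(f_1(y,w),\dots,f_m(y,w)\big),\qquad
p(z)=\big(f_{m+1}(0,z),\dots,f_n(0,z)\big).
$$
Then $g^w\in\mathbb C^B$, and in particular $g^w(0)=0$. So the zeros of $f$ in $O_I$ are the points $(0,\xi)$ with $\xi\in(\mathbb C^*)^r$ and $p(\xi)=0$. Let $U$ be the open set found in §5.

**Lemma 3.** *If $\xi$ is a simple zero of $p$ and $g^\xi\in U$, then $(0,\xi)$ is an isolated zero of $f$ of multiplicity $\mu$.*

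*Proof.* Choose a closed ball $Y$ centered at $0$ in which $g^\xi$ has no other zero. By Rouché's theorem, for $w$ near $\xi$ the system $g^w$ has exactly $\mu$ zeros in $Y$, counted with multiplicity. But $g^w\in U$ for $w$ near $\xi$, so the origin accounts for all of them. Hence there is a closed ball $Z$ centered at $\xi$ such that

1. for every $w\in Z$, the only zero of $g^w$ in $Y$ is $0$;
2. the only zero of $p$ in $Z$ is $\xi$.

For $0\le t\le1$ consider
$$
H_t(y,z)=\big(g^{\,\xi+t(z-\xi)}(y),\ f_{m+1}(ty,z),\dots,f_n(ty,z)\big).
$$
Suppose $H_t(y,z)=0$ with $(y,z)\in Y\times Z$. Since $\xi+t(z-\xi)\in Z$, the first $m$ equations force $y=0$. The remaining equations then read $p(z)=0$, so $z=\xi$.

Thus, for every $t$, the only zero of $H_t$ in $Y\times Z$ is the interior point $(0,\xi)$. By Rouché's theorem its multiplicity does not depend on $t$.

Now $H_1=f$ and $H_0=(g^\xi(y),p(z))$. Since $\xi$ is a simple zero, the components of $p$ generate the ideal $(z_1-\xi_1,\dots,z_r-\xi_r)$ locally. Therefore
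$$
\operatorname{mult}_{(0,\xi)}f=\operatorname{mult}_{(0,\xi)}H_0=\operatorname{mult}_0g^\xi=\mu. \qquad ∎
$$

It remains to check that, for generic $f$, every torus zero $\xi$ of $p$ satisfies the two hypotheses of Lemma 3.

The coefficients of $p$ are some of the coefficients of $f$. So $p$ is a generic system of $r$ equations in $r$ variables, and its torus zeros are simple by Bernstein's theorem.

For the second hypothesis, consider
$$
W=\{(f,\xi)\in\mathbb C^A\times(\mathbb C^*)^r:p(\xi)=0\}.
$$
For fixed $\xi$, the equation $p(\xi)=0$ imposes one nontrivial linear condition on each of $f_{m+1},\dots,f_n$. So $W$ is a vector bundle over $(\mathbb C^*)^r$. It is irreducible, of dimension $\dim\mathbb C^A$.

The map $W\to\mathbb C^B$, $(f,\xi)\mapsto g^\xi$, is surjective, because $f_1,\dots,f_m$ are unconstrained and the coordinates of $\xi$ are nonzero. The pairs with $g^\xi\notin U$ therefore form a proper closed subset of $W$. Its dimension is less than $\dim\mathbb C^A$, so a generic $f$ belongs to no such pair.

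This proves (c) and completes the proof of the theorem. ∎

## 7. Remarks

**The hypotheses cover every isolated zero outside the torus.** Suppose a generic $f$ has an isolated zero in $O_I$. For $I'\subset I$, this zero is isolated in the subspace $\{x_i=0\text{ for }i\in I'\}$, on which only $|J_{I'}|$ equations remain. Hence $|J_{I'}|\ge n-|I'|$, which is (A2). The dimension count on $O_I$ gives $|J_I|\le n-|I|$, so (A1) holds too.

**The range $M\ge\mu$ cannot be enlarged in general.** For $m=1$ and $B_1=\{\mu\}$, both expressions in (b) equal $\min(M,\mu)$.

**The other formulas of [HJS] follow.** If every $B_j$ meets every axis, then $Q_j+C=\operatorname{conv}(B_j)+C$ for large $M$. Corollary 2 then gives $\mu=MV(B^0)-MV(B)$, together with the mixed integral formula for the polytopes $\operatorname{conv}(B_j)$. These are [HJS, Proposition 5 and Theorem 10].

In general, take $M>\mu$ and form $B_j'$ by adding $Me_i$ to $B_j$ only for the axes that $B_j$ misses. In the notation of Step 3, the new monomials lie in $\mathfrak m\mathfrak a$, so they do not change the local ideal. The preceding case gives $\mu=MV((B')^0)-MV(B')$, which is [HJS, Proposition 15].
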